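\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[The competition system with a free boundary]{Sharp spreading profile for the competition system with a free boundary in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Lotka--Volterra competition system in $\R^N$ in which the range of the invading species is bounded by a Stefan free boundary. No symmetry is assumed, and all positive parameters are allowed. Whenever the invasion succeeds, the free boundary lies at
$|x|=ct-\frac{(N-1)\kappa}{c}\ln t+\sigma_\infty(x/|x|)+o(1)$
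for a continuous function $\sigma_\infty$, and both densities converge uniformly to a semi-wave. We determine the parameters for which invasion is possible. For weak competition we also prove a spreading-vanishing dichotomy for arbitrary initial ranges.
\end{abstract}
\maketitle

\section{Introduction}

In nondimensional form, the Lotka--Volterra model for two diffusing competitors reads
\begin{equation}\label{LV}
u_t=\Delta u+u(1-u-kv),\qquad v_t=d\Delta v+rv(1-v-hu),
\end{equation}
with $d,r,h,k>0$. One distinguishes weak competition ($h,k<1$), weak-strong competition ($k<1<h$ or $h<1<k$), strong competition ($h,k>1$), and the critical cases $h=1$ or $k=1$.

Du and Lin \cite{DL} modelled the invasion of $u$ into the habitat of a native species $v$ by confining $u$ to an expanding range $\Omega(t)$. Without their assumption of radial symmetry, the problem is
\begin{equation}\label{P}
\left\{\begin{aligned}
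&u_t=\Delta u+u(1-u-kv),&&x\in\Omega(t),\ t>0,\\
&v_t=d\Delta v+rv(1-v-hu),&&x\in\R^N,\ t>0,\\
&u=0\ \text{ outside }\Omega(t),\quad V_n=\gamma|\nabla u|\ \text{ on }\partial\Omega(t),&&t>0,\\
&(u,v)(\cdot,0)=(u_0,v_0),\quad \Omega(0)=\Omega_0:=\{u_0>0\}.
\end{aligned}\right.
\end{equation}
Here $N\ge1$, $\gamma>0$, and $V_n$ is the outward normal velocity. We always assume that
\begin{equation}\label{data}
u_0\in C_c(\R^N),\quad 0\le u_0\not\equiv0,\qquad v_0\in C(\R^N)\cap L^\infty(\R^N),\quad \inf v_0>0 .
\end{equation}
Since the free boundary may develop singularities, we use weak solutions (see Section 2). Put
\[
(u^*,v^*):=\Big(\frac{1-k}{1-hk},\frac{1-h}{1-hk}\Big)\ \text{ if }h,k<1,\qquad (u^*,v^*):=(1,0)\ \text{ otherwise.}
\]
We say that \textbf{spreading} happens if $(u,v)\to(u^*,v^*)$ locally uniformly as $t\to\infty$. We say that \textbf{vanishing} happens if $\bigcup_t\Omega(t)$ is bounded and $(u,v)\to(0,1)$ uniformly.

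Wang, Nie and Du \cite{WND} treated weak competition for $N=1$ and even data, so that $\Omega(t)=(-g(t),g(t))$. They proved a spreading-vanishing dichotomy, and showed that $g(t)/t\to c$ in the case of spreading. The speed $c$ is determined by the \textbf{semi-wave} problem
\begin{equation}\label{SW}
\left\{\begin{aligned}
&\phi''-c\phi'+\phi(1-\phi-k\psi)=0,\quad\phi'>0,&&s>0,\\
&d\psi''-c\psi'+r\psi(1-\psi-h\phi)=0,\quad\psi'<0,&&s\in\R,\\
&\phi=0\text{ on }(-\infty,0],\quad\gamma\phi'(0+)=c>0,\\
&\psi(-\infty)=1,\quad(\phi,\psi)(\infty)=(u^*,v^*).
\end{aligned}\right.
\end{equation}
The case $k<1<h$ had been settled for radial solutions by Du, Wang and Zhou \cite{DWZ}. In this paper we reduce the error in the position of the front from $o(t)$ to $o(1)$, in every dimension, without symmetry, and for all parameters.

Our first result says when spreading happens. Let $\lambda_1(G)$ denote the first Dirichlet eigenvalue of $-\Delta$ in $G$.

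\begin{theo}\label{T1}
Let $k<1$. Spreading happens if and only if $\lambda_1(\Omega(t))<1-k$ for some $t\ge0$. If in addition $hk<1$, in particular under weak competition, then vanishing happens whenever spreading does not.
\end{theo}

For $h,k>1$, by Gardner \cite{Ga} and Kan-on \cite{Ka}, there is a unique $c_b\in\R$ such that \eqref{LV} has a solution $(\phi_b,\psi_b)(c_bt-x_1)$ with $\phi_b'>0>\psi_b'$ and with limits $(0,1)$ at $-\infty$ and $(1,0)$ at $+\infty$. Consider the condition
\[
(\mathbf A)\qquad k<1,\quad\text{or}\quad k=1<h,\quad\text{or}\quad h,k>1\text{ and }c_b>0 .
\]

\begin{theo}\label{T2}
If $(\mathbf A)$ holds, then \eqref{SW} has a unique solution $(c,\phi,\psi)$, and spreading happens for some initial data. If $(\mathbf A)$ fails, spreading never happens.
\end{theo}

The next theorem is the main result. It involves a constant $\kappa\in(0,\max\{1,d\})$, given by \eqref{kappa} below, which depends only on $d,r,h,k,\gamma$. We write $\omega=x/|x|$, with $\omega$ arbitrary at $x=0$.

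\begin{theo}\label{T3}
Let $N\ge1$ and $d,r,h,k,\gamma>0$, and suppose that spreading happens. Then there is $\sigma_\infty\in C(\Sp)$ such that the function
\[
g(\omega,t):=ct-\frac{(N-1)\kappa}{c}\ln t+\sigma_\infty(\omega)
\]
has the following properties.
\begin{itemize}
\item[(i)] For every $\eps>0$ and all large $t$,
\[
\{|x|<g(\omega,t)-\eps\}\subset\Omega(t)\subset\{|x|<g(\omega,t)+\eps\}.
\]
\item[(ii)] $\displaystyle\lim_{t\to\infty}\ \sup_{x\in\R^N}\big|(u,v)(x,t)-(\phi,\psi)\big(g(\omega,t)-|x|\big)\big|=0$.
\end{itemize}
As the initial data vary, the functions $\sigma_\infty$ are dense in $C(\Sp)$ modulo constants.
\end{theo}

In the setting of \cite{WND}, this says that $g(t)-ct$ has a finite limit and that the solution converges uniformly to the semi-wave.

For a single species, sharp estimates of this type are due to Du, Matsuzawa and Zhou, for $N=1$ in \cite{DMZ1} and for radial solutions in \cite{DMZ2}. Very recently Liang and Zhen \cite{LZ} obtained the nonradial expansion for one species, together with eventual convexity. Their proof rests on reflection and on the regularity theory of \cite{DMW}. Reflection is not available for \eqref{P}, because $v_0$ is arbitrary near infinity. For the system, Wang, Qin and Wu \cite{WQW} proved convergence to the semi-wave when $N=1$ and $k<1<h$. Speeds in a shifting environment are studied in \cite{DLN}. We know of no earlier result for \eqref{P} that gives the logarithmic term, treats nonradial fronts, or finds the speed in the strong or critical cases.

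The proof of Theorem \ref{T3} uses no regularity of the free boundary. One ingredient is a Liouville theorem for weak solutions. It combines the sliding method of Berestycki and Hamel \cite{BH} with a device of Caffarelli \cite{Ca} for the obstacle problem. The other is a pair of barriers of Fife--McLeod type \cite{FM}, whose phase solves a viscous Hamilton--Jacobi equation on the sphere. Such phase equations were used for scalar bistable fronts in \cite{Ya,Ro,MN}. An exponential weight lets us include the case $h=1$, where $(u^*,v^*)$ is degenerate. We do not prove that $\partial\Omega(t)$ becomes smooth, and we do not know whether the dichotomy in Theorem \ref{T1} persists for $hk\ge1$ and general data.

Section 2 collects facts on weak solutions. In Section 3 we construct the semi-wave and define $\kappa$. Theorem \ref{T1} is proved in Section 4, and the proofs of Theorems \ref{T2} and \ref{T3} are completed in Section 5. The Liouville theorem is proved in Section 6.

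\section{Preliminary results}

Set $w=1-v$, $U=(u,w)$, $D=\operatorname{diag}(1,d)$, $K=(K_1,K_2)=(u^*,1-v^*)$ and
\[
F_1(U)=u(1-k-u+kw),\qquad F_2(U)=r(1-w)(hu-w).
\]
The field $F$ is cooperative on $\{u\ge0,\ w\le1\}$. Inequalities between vectors are componentwise, and a scalar added to a vector is added to each component.

Following the scalar theory in \cite{DG}, a \emph{weak solution} is a triple $(u,w,\chi)$ with $u\ge0$ and $\one_{\{u>0\}}\le\chi\le1$ that satisfies
\begin{equation}\label{weak}
H_t=\Delta u+F_1(U),\qquad w_t=d\Delta w+F_2(U),\qquad H:=u+\chi/\gamma,
\end{equation}
in distributions, with initial values $H_0=u_0+\gamma^{-1}\one_{\Omega_0}$ and $w_0=1-v_0$. On bounded time intervals we require $U$ to be bounded and $H$ to be bounded in $L^1(\R^N)$. Upper and lower solutions are defined by replacing $=$ with $\ge$ and $\le$. For a function with a smooth free boundary and $\chi=\one_{\{u>0\}}$, this amounts to the classical differential inequalities together with $V_n\ge\gamma|\nabla u|$, respectively $V_n\le\gamma|\nabla u|$.

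\begin{lem}[Comparison principle]\label{comp}
Let $U_1$ be a lower and $U_2$ an upper solution, with $w_1\le1$ or $w_2\le1$. If $H_1\le H_2$ and $w_1\le w_2$ initially, then these inequalities, and $u_1\le u_2$, hold at all later times.
\end{lem}

\begin{proof}
We use the classical duality argument. Put $E=H_1-H_2$ and $z=w_1-w_2$. Since $u_j=(H_j-1/\gamma)^+$, we have $u_1-u_2=\alpha E$ with $0\le\alpha\le1$. For large $C$,
\[
E_t-\Delta(\alpha E)+CE\le C'(E^++z^+),\qquad z_t-d\Delta z\le C(|z|+E^+).
\]
Let $\varrho=e^{-\sqrt{1+|x|^2}}$. Choose smooth $\alpha_n\in[1/n,2]$ with $E(\alpha-\alpha_n)/\sqrt{\alpha_n}\to0$ in $L^2$. Solve $\varphi_t+\alpha_n\Delta\varphi=0$ backwards from a value $\varphi(\cdot,t_1)\in C_c^\infty$ lying between $0$ and $\varrho$. Then $0\le\varphi\le C\varrho$, and $\iint\alpha_n|\Delta\varphi|^2$ is bounded in $n$. Testing with $e^{Ct}\varphi$ and letting $n\to\infty$ gives
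\[
\int E^+(\cdot,t_1)\varrho\le C\int_0^{t_1}\!\!\int(E^++z^+)\varrho .
\]
Kato's inequality gives the same bound for $z^+$, and Gronwall's lemma finishes the proof.
\end{proof}

For given $w$, the first equation of \eqref{weak} is a Lipschitz perturbation of the order-preserving contraction semigroup of $H_t=\Delta(H-1/\gamma)^+$ in $L^1$; see \cite{BC}. Solving the two equations alternately, starting from $w\equiv1$, produces a decreasing sequence that converges to a weak solution. This solution is unique by Lemma \ref{comp}, and it satisfies $0\le u\le\max\{1,\|u_0\|_\infty\}$ and $0<v\le\max\{1,\|v_0\|_\infty\}$.

We use the following theorem of DiBenedetto \cite{DiB} and Sacks \cite{Sa}: if $H_t=\Delta u+f$ with $u$ and $f$ bounded, then on $\{t\ge t_0\}$, $t_0>0$, the function $u$ has a modulus of continuity depending only on $N,\gamma,t_0,\|u\|_\infty,\|f\|_\infty$. Hence $U$ is continuous for $t>0$ and uniformly continuous for $t\ge1$. Put
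\[
\Omega(t)=\{u(\cdot,t)>0\},\qquad I(x,t)=\int_0^tu(x,t')\,dt'.
\]
Let $\hat v$ solve $\hat v'=r\hat v(1-\hat v)$ with $\hat v(0)=\min\{1,\inf v_0\}$. Note that $1-\hat v$ is integrable on $(0,\infty)$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] The sets $\Omega(t)$ are bounded and nondecreasing in $t$. Moreover $\{I>0\}=\{u>0\}$ for $t>0$, and $\chi=\one_{\{u>0\}}$ a.e.
\item[(ii)] $u_t\le\Delta u+F_1(U)$ in distributions.
\item[(iii)] $-o(1)\le U\le K+o(1)$ uniformly as $t\to\infty$. For each $t$, $\liminf_{|x|\to\infty}v(x,t)\ge\hat v(t)$.
\end{itemize}
\end{lem}

\begin{proof}
For large $C$ and $R_0$, the pair $\big(C(1-e^{|x|-R_0-\gamma Ct})^+,1\big)$ is an upper solution, so $\Omega(t)$ is bounded. Let $B\Subset\Omega(t_0)$ be a ball with first eigenfunction $\varphi_B$. Then $(\eps e^{-C^2(t-t_0)}\varphi_B,-C)$ with $\chi=\one_B$ is a lower solution. So $\Omega(t)$ is nondecreasing, and $\{I>0\}=\{u>0\}$. Integrating \eqref{weak} in time gives
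\begin{equation}\label{I}
\Delta I-I_t=\chi/\gamma-H_0-\int_0^tF_1(U)\,dt' .
\end{equation}
Thus $I\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$, and \eqref{I} shows that $\chi=0$ a.e.\ on $\{I=0\}$. In particular $\chi_t\ge0$, which gives (ii).

The first part of (iii) follows by comparison with the logistic equation and with $U'=F(U)$, whose solutions with $u,v>0$ tend to $K$ when $h,k<1$. The second part holds because $u$ has bounded support on bounded time intervals.
\end{proof}

Fix a bound $C_0$ for $|1-u-kv|$. By \eqref{I}, outside $\Omega_0$ we have
\begin{equation}\label{obst}
\big|\Delta I-I_t-\gamma^{-1}\one_{\{I>0\}}\big|\le C_0I .
\end{equation}
Write $Q_\rho(x_0,t_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0]$. The next lemma adapts an argument from \cite{Ca}.

\begin{lem}\label{sep}
For $\eta\in(0,1]$ there is $\eps_0>0$ with the following property. Suppose that $I_1,I_2$ satisfy \eqref{obst} in $Q_\rho(x_0,t_0)$, and that in this cylinder
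\[
0\le I_1,I_2\le\eps_0,\qquad(1+\eta)I_1-I_2\le\eps_0\rho^2 .
\]
Then $(1+\eta)I_1\le I_2$ at $(x_0,t_0)$.
\end{lem}

\begin{proof}
Let $G=(1+\eta)I_1-I_2-\eps_0(|x-x_0|^2+t_0-t)$. Then $G\le0$ on the parabolic boundary. On $\{G>0\}$ we have $I_1>0$, so
$\Delta G-G_t\ge\eta/\gamma-(3C_0+2N+1)\eps_0\ge0$ if $\eps_0$ is small. Hence $G\le0$.
\end{proof}

\section{Semi-wave solutions}

We write $\Phi=(\phi,\zeta)$ with $\zeta=1-\psi$. The equations in \eqref{SW} become
\begin{equation}\label{ode}
D\Phi''-c\Phi'+F(\Phi)=0,
\end{equation}
where the first equation is imposed only for $s>0$. Fix $p=(p_1,1)$ with $p_1>k$, and with $p_1<1$ if $k<1$. Unless $h\le1\le k$, a direct computation gives
\begin{equation}\label{Fp}
F'(K)p\le0,\qquad\text{with strict inequalities if }h\neq1 .
\end{equation}

\begin{lem}\label{block}
Let $h,k>1$ and $s_*\in(0,\infty]$. Suppose that on $(-\infty,s_*)$ there is a function $\Phi_*$ with
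\[
D\Phi_*''+F(\Phi_*)\le0,\quad\Phi_*'>0,\quad\Phi_*(-\infty)=0,\quad\Phi_*(s_*-)=K .
\]
Then $c_b\le0$, and spreading never happens.
\end{lem}

\begin{proof}
Extend $\Phi_*$ by $K$; this preserves the differential inequality in distributions. Let $\Pi>0$ be smooth, equal to $(1,h+1)$ for $s\le-1$ and to $p$ for $s\ge0$. Then $F'(0)\Pi(-1)<0$ and $F'(K)\Pi(0)<0$. As in \cite{FM}, put
\[
\overline U=\Phi_*(y)+\eps e^{-\beta t}\Pi(y),\qquad y=y_0-x_1+A\eps(1-e^{-\beta t}).
\]
For small $\beta,\eps$ we have $\overline U_t\ge D\Delta\overline U+F(\overline U)$ when $y$ lies outside a fixed compact subset of $(-\infty,s_*)$. On that subset $\Phi_*'$ is bounded below, so the inequality holds there too if $A$ is large.

By Lemma \ref{basic}(iii), any solution $U$ at a suitably late time lies below $\overline U(\cdot,0)$, provided $y_0$ is large. The same is true of the bistable wave. By Lemma \ref{basic}(ii), both stay below $\overline U$. Since $\overline U$ is small for large $x_1$, uniformly in $t$, both assertions follow.
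\end{proof}

If $h,k>1$ and $c_b\le0$, the bistable wave itself can serve as $\Phi_*$. So spreading never happens in that case.

\begin{lem}\label{exist}
If $(\mathbf A)$ holds, then \eqref{SW} has a solution.
\end{lem}

\begin{proof}
The zeros of $F$ in $[0,K]$ with positive first component are $K$ and, if $h,k>1$, an interior saddle $K^\circ$. We first note that a nonconstant nondecreasing solution of \eqref{ode} with $c\ge0$ cannot tend to $K^\circ$ at $+\infty$. Indeed, $F'(K^\circ)$ has a positive eigenvalue with a positive left eigenvector $\mathbf n$. Thus $W=K^\circ-\Phi\ge0$ would satisfy $(\mathbf n\cdot DW)''\le\mathbf n\cdot F(\Phi)\le0$ near $+\infty$. A nonnegative concave function that tends to zero vanishes, a contradiction.

\textbf{Step 1. Bounded intervals.} Take $B>0$ such that $BU+F(U)$ is order preserving on $[0,K]$. Let $c\in[0,\sqrt\gamma]$, and let $\Phi:[-n,n]\to[0,K]$ be continuous and nondecreasing, with $\phi=0$ on $[-n,0]$. Solve
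\[
-D\tilde\Phi''+c\tilde\Phi'+B\tilde\Phi=B\Phi+F(\Phi),\qquad\tilde\phi(0)=\tilde\zeta(-n)=0,\quad\tilde\Phi(n)=K,
\]
and put $\tilde c=\min\{\gamma\tilde\phi'(0),\sqrt\gamma\}$. The maximum principle gives $0\le\tilde\Phi\le K$. Hence the derivatives are nonnegative at the endpoints, and then $\tilde\Phi'\ge0$ by the maximum principle again. Schauder's theorem yields a fixed point $(c_n,\Phi_n)$.

A subsequence converges locally in $C^2$, on each side of $0$, to a nondecreasing solution $(c,\Phi)$ of \eqref{ode} with $c=\min\{\gamma\phi'(0),\sqrt\gamma\}$. On $(-n,0)$, the positive function $\psi_n=1-\zeta_n$ satisfies $d\psi_n''+r\psi_n(1-\psi_n)\le0$. By Sturm's theorem it cannot stay below $1/2$ on an interval longer than $\pi\sqrt{2d/r}$. Hence $\zeta(-\infty)=0$.

Suppose that $c>0$. Then $\phi'(0)=\int_0^\infty e^{-cs}F_1(\Phi)\,ds\le1/(4c)$, which excludes $c=\sqrt\gamma$. So $\gamma\phi'(0)=c$. The first paragraph gives $\Phi(\infty)=K$, and the strong maximum principle gives $\Phi'>0$. Thus \eqref{SW} is solved.

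\textbf{Step 2. The case $c=0$ is impossible.} In this case $\phi\equiv0$. If $k<1$, then $\phi_n>0$ satisfies $\phi_n''-c_n\phi_n'+\frac{1-k}2\phi_n\le0$ on arbitrarily long intervals, with $c_n\to0$. This contradicts Sturm's theorem.

Let $k\ge1$, so that $h>1$. Fix a small $\eps>0$ and choose $s_n$ with $\phi_n(s_n)=\eps$; then $s_n\to\infty$. A subsequence of $\Phi_n(s_n+\cdot)$ converges on some interval $(-\infty,s_*)$, $0<s_*\le\infty$, to a nondecreasing solution of $D\Phi_*''+F(\Phi_*)=0$. It satisfies $\phi_*>0$, $\phi_*(0)=\eps$ and $\Phi_*(s_*-)=K$. Its limit at $-\infty$ is $(0,0)$ or $(0,1)$. The latter would make $\phi_*$ concave near $-\infty$, which is impossible for a positive function tending to zero. So $\Phi_*(-\infty)=0$ and $\Phi_*'>0$. If $k>1$, Lemma \ref{block} contradicts $c_b>0$.

If $k=1$, then $\phi_*''=\phi_*(\phi_*-\zeta_*)$. As $s\to-\infty$, the functions $\phi_*(s+\cdot)/\phi_*(s)$ converge locally uniformly to $1$, because every limit is positive and affine. Also $-d\zeta_*''+r\zeta_*\ge rh(1-\zeta_*)\phi_*$. Comparison on $[s-l,s+l]$ gives
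\[
\liminf_{s\to-\infty}\frac{\zeta_*}{\phi_*}\ge h\Big(1-\frac1{\cosh(l\sqrt{r/d})}\Big)>1\qquad\text{for large }l.
\]
Again $\phi_*$ is concave near $-\infty$, a contradiction.
\end{proof}

In the rest of this section and in Sections 5 and 6, we assume $(\mathbf A)$ and fix one solution $(c,\Phi)$. Choose $\lambda>0$ with $\max\{1,d\}\lambda\le c/4$ and $c\lambda+d\lambda^2\le r/4$, and put $\Lambda(s)=\cosh\lambda s$. By \eqref{Fp} and $\partial_wF_2(0)=-r$, for each $\mu\in(0,\lambda]$ there are $\beta,\delta_0,L_0>0$ such that $y=\cosh\mu s$ satisfies
\begin{equation}\label{tail}
\begin{aligned}
(cy'-Dy'')p-yF'(W)p&\ge\beta yp&&\text{for }s\ge L_0,\ |W-K|\le\delta_0,\\
cy'-dy''-y\,\partial_wF_2(0,w)&\ge\beta y&&\text{for }s\le-L_0,\ |w|\le\delta_0 .
\end{aligned}
\end{equation}
We take $L_0\geq 1$ so large that $\Phi$ is within $\delta_0$ of its limits for $|s|\ge L_0$.

Let $\mathcal LZ=DZ''-cZ'+F'(\Phi)Z$. First components are always defined on $[0,\infty)$ and extended by zero, and first equations are imposed only for $s>0$. We have $\mathcal L\Phi'=0$ and $\phi'(0)>0$.

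\begin{lem}\label{lin}
Let $G=(G_1,G_2)$ be bounded and continuous. The problem $-\mathcal LZ=G$, $Z_1(0)=0$, has a unique solution such that $Z,Z',Z''=O(e^{\mu|s|})$ for every $\mu>0$. If $G\ge0$, then $Z\ge0$.
\end{lem}

\begin{proof}
Let $G\ge0$, and let $Z=o(\Lambda)$ be a solution. Take the least $m\ge0$ such that $Z+m\Phi'\ge0$ on $[-L_0,L_0]$. By \eqref{tail} with $\mu=\lambda$ and the maximum principle, this inequality holds for all $s$. Suppose that $m>0$. The first component of $Z+m\Phi'$ is positive at $0$, and hence on $[0,\infty)$. By the coupling and the strong maximum principle, the second component is positive too. This contradicts the minimality of $m$. So $Z\ge0$, and uniqueness follows.

The same argument applies on $[-n,n]$ with zero boundary values, so that problem has a solution $Z^n$. For each $\mu\in(0,\lambda]$ and the corresponding $L_0$, \eqref{tail} gives
\[
|Z^n|\le C\Big(1+\max_{|s|\le L_0}|Z^n|\Big)\cosh\mu s .
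\]
If the maximum were unbounded for some $\mu<\lambda$, normalizing would produce a nontrivial solution $o(\Lambda)$ of the homogeneous problem. Hence a subsequence of $Z^n$ converges to the required solution. The bounds on derivatives follow from the equation.
\end{proof}

Let $X$ and $Y$ be the solutions for $G=D\Phi'$ and $G=\Phi'$. Then $0\le X\le\max\{1,d\}Y$, and $X_1'(0)>0$ by Hopf's lemma. Define
\begin{equation}\label{kappa}
\kappa:=\frac{\gamma X_1'(0)}{1+\gamma Y_1'(0)}\in(0,\max\{1,d\}),\qquad Z:=X-\kappa Y .
\end{equation}
We shall use the identities
\begin{equation}\label{corr}
\mathcal LZ=\kappa\Phi'-D\Phi',\quad Z_1(0)=0,\quad\gamma Z_1'(0)=\kappa,\qquad\mathcal L(s\Phi')=2D\Phi''-c\Phi' .
\end{equation}

\section{The spreading-vanishing dichotomy}

Let $z=(1-v/\hat v)^+$. Then $z(\cdot,0)=0$, $1-v\le1-\hat v+\hat vz$, and
\[
z_t-d\Delta z\le r(1-z)(hu-\hat vz).
\]
On bounded time intervals, $\sup z<1$ and $z$ has Gaussian decay in $x$. The convex functions $G_j(z)=\int_0^z\frac{y^j\,dy}{r(1-y)}$ therefore satisfy
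\begin{equation}\label{Gj}
\frac d{dt}\int G_j(z)\,dx\le\int z^j(hu-\hat vz)\,dx,\qquad j=1,2 .
\end{equation}

\begin{lem}\label{nospread}
If $h\le1\le k$, then $|\Omega(t)|$ is bounded. In particular, spreading never happens.
\end{lem}

\begin{proof}
Here $F_1\le u(1-\hat v+\hat vz-u)$. So $E(t)=\int(H+\hat vG_1(z))$ satisfies
\[
E'\le(1+r)(1-\hat v)E-\int(u-\hat vz)^2 .
\]
Hence $E$ is bounded, and $|\Omega(t)|\le\gamma E(t)$.
\end{proof}

Together with the remark after Lemma \ref{block}, this proves the last assertion of Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{I}, $|\Delta I|\le C(1+I)$ at every time. The elliptic Harnack inequality gives, with $C_R$ independent of $x_0$ and $t$,
\begin{equation}\label{harnack}
\sup_{B_R(x_0)}(1+I(\cdot,t))\le C_R\inf_{B_R(x_0)}(1+I(\cdot,t)).
\end{equation}

\textbf{Step 1. The criterion.} Spreading clearly implies $\lambda_1(\Omega(t))\to0$. Conversely, let $\lambda_1(\Omega(t_0))<1-k$, and choose a smooth domain $G\Subset\Omega(t_0)$ with $\lambda_1(G)<1-k$. Since $v\le1+o(1)$, the function $u$ stays above a fixed positive multiple of the first eigenfunction of $G$ for large $t$. Thus $I\to\infty$ in $G$, and by \eqref{harnack} the sets $\Omega(t)$ exhaust $\R^N$.

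Comparison with the logistic equation on large balls gives $\liminf_{t\to\infty}u\ge1-k$ locally uniformly. So every limit of time translates of $U$ is an entire classical solution with values in $[(1-k,0),K]$. The solution of $U'=F(U)$ starting at $(1-k,0)$ increases to $K$. Hence every such limit equals $K$, and spreading happens.

\textbf{Step 2. Decay.} Assume now that $hk<1$ and that $\lambda_1(\Omega(t))\ge1-k$ for all $t$. Choose $\theta\in(h,1/k)$, and put $\tilde z=z/\theta$ and $\vartheta=\max\{k\theta,h/\theta\}<1$. Let $E(t)=\int(\frac12u^2+\theta^{-3}G_2(z))$. By Lemma \ref{basic}(ii), \eqref{Gj} and $\int|\nabla u|^2\ge(1-k)\int u^2$,
\begin{align*}
E'&\le2(1-\hat v)E+\int\big(-u^3+\vartheta u^2\tilde z+\vartheta u\tilde z^2-\hat v\tilde z^3\big)\\
&\le2(1-\hat v)E-(\hat v-\vartheta)\int(u^3+\tilde z^3).
\end{align*}
Therefore $\int_1^\infty\!\int u^3<\infty$. By uniform continuity, $u\to0$ uniformly, and then $v\to1$ uniformly.

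\textbf{Step 3. Boundedness of the range.} The sets $\Omega(t)$ do not contain arbitrarily large balls, so $I$ is bounded by \eqref{harnack}. Put $\eps=1/(2\gamma\sup I)$, and choose $t_1$ such that $kw\le\eps$ for $t\ge t_1$. Outside $\Omega(t_1)$, \eqref{I} gives
\[
-\Delta I\le(1-k+\eps)I-\chi/\gamma\le(1-k-\eps)I .
\]
In the bounded set $\Omega(t_1)$, both $I$ and $\Delta I$ are bounded. Multiplying by $I(\cdot,t)\in H_0^1(\Omega(t))$ and integrating, we obtain $\eps\int I^2\le C$ for all $t$. The functions $I(\cdot,t)$ increase with $t$ and are uniformly Lipschitz. Hence $\sup_tI(x,t)\to0$ as $|x|\to\infty$. Lemma \ref{sep} with $I_2=0$ and $\rho=1$ now shows that $I(x,\cdot)\equiv0$ for large $|x|$.
\end{proof}

\section{Asymptotic spreading speed and profile}

We begin with the Liouville theorem, whose proof is given in Section 6. Fix a unit vector $\nu$ and a modulus of continuity $\varpi$ that is valid for $\Phi(ct-x\cdot\nu)$. Write $s=ct-x\cdot\nu$. Let $\mathcal E_M$ be the set of triples $(u,w,\chi)$ that solve \eqref{weak} in $\R^N\times\R$ and satisfy:
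\begin{itemize}
\item $U$ has modulus of continuity $\varpi$, and $\Phi(s-M)\le U\le\Phi(s+M)$;
\item $\one_{\{u>0\}}\le\chi\le1$, $\chi$ is nondecreasing in $t$, and $\chi=0$ for $s<-M$.
\end{itemize}

\begin{prop}\label{liouville}
If $U\in\mathcal E_M$, then $U\equiv\Phi(s+\theta)$ for some $\theta\in[-M,M]$.
\end{prop}

Next we prove a stability result for curved fronts. Put
\[
R(t)=ct-\frac{(N-1)\kappa}c\ln t .
\]
Given $f\in C(\Sp)$, $\ell\ge1$ and $T\ge\ell^2$, define for $t\ge T$
\begin{equation}\label{sigma}
\sigma(\cdot,t)=\frac{2\kappa}c\ln\Big(e^{\tau(t)\Delta_\omega}e^{cf/(2\kappa)}\Big),\qquad\tau(t)=\frac{\ell^2}{T^2}+\frac\kappa{c^2}\Big(\frac1T-\frac1t\Big),
\end{equation}
and $S_0(x,t)=R(t)+\sigma(\omega,t)-|x|$. Here $\Delta_\omega$ is the Laplacian on $\Sp$; all angular derivatives are zero if $N=1$. The function $\sigma$ solves
\[
c^2t^2\sigma_t=\kappa\Delta_\omega\sigma+\tfrac c2|\nabla_\omega\sigma|^2,
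\]
and it has a uniform limit $\sigma(\cdot,\infty)$.

\begin{prop}\label{stab}
For $M,\eps>0$ there are $\ell\ge1$ and $\eta>0$ with the following property. Let $T\ge\ell^2$ and $|f|\le M$, and let $U$ be a time translate of a solution of \eqref{P}, defined for $t\ge T$.
\begin{itemize}
\item[(i)] If $U\ge\Phi(S_0)-\eta$ at $t=T$, then $\Omega(t)\supset\{S_0>\eps\}$ for $t\ge T$, and $U\ge\Phi(S_0-\eps)-o(1)$ uniformly as $t\to\infty$.
\item[(ii)] If $U\le\Phi(S_0)+\eta$ and $\Omega(T)\subset\{S_0\ge-\eta\}$ at $t=T$, then $\Omega(t)\subset\{S_0>-\eps\}$ for $t\ge T$, and $U\le\Phi(S_0+\eps)+o(1)$ uniformly as $t\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1. The ansatz.} Take $\beta,\delta_0,L_0$ from \eqref{tail} with $\mu=\lambda$. For $\delta\in(0,1)$ put
\[
K^-=K-\delta p,\qquad K^+=\big(K_1+\delta p_1,\ \min\{K_2+\delta,1\}\big).
\]
Fix $\delta$ so small that $3\delta|p|\le\delta_0$, $K^->0$, $F(K^-)>0\ge F(K^+)$, and $K$ is the only zero of $F$ in $[K^-,K]$. This is possible by \eqref{Fp}; when $h=1$, note that $F_2(K^-)=r\delta^2(1-p_1)$ and $F_2(K^+)=0$. Fix $L\ge L_0$ with $\Phi(L)\ge K-\frac\delta2p$ and $\zeta(-L)\le\frac\delta2$.

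Let $P=(P_1,\Lambda)$, where $P_1$ is smooth on $[0,\infty)$, positive on $(0,\infty)$, equal to $p_1\Lambda$ on $[1,\infty)$, and $P_1(0)=0<P_1'(0)$. For a constant $A$ to be chosen, put
\[
m=\ell+t-T,\qquad q=m^{-5/4},\qquad\xi=\ell^{-1/4}+A\int_T^tq\,dt'\le(1+4A)\ell^{-1/4},
\]
\[
a=-\frac{N-1}{ct}+\frac{\Delta_\omega\sigma}{c^2t^2},\qquad b=\frac{|\nabla_\omega\sigma|^2}{c^2t^2}.
\]
For either choice of sign, let $S=S_0\pm\xi$ and
\[
W^\pm=\Phi(S)+aZ(S)-\tfrac b2S\Phi'(S)\pm qP(S).
\]
The first component vanishes for $S\le0$, and the second is $C^2$ across $S=0$. We use $W^\pm$ only in the zone $\{q\Lambda(S)\le3\delta\}$. We shall take $\ell\ge A^4$ large. All constants below are independent of $A,\ell,T,f$.

\textbf{Step 2. The differential inequalities.} We have $m\le t$ and $t^2\tau\ge\ell^2+\kappa(t-T)/c^2\ge m/C$. The smoothing estimates for the heat semigroup on $\Sp$ give
\[
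t^{-j}|\nabla_\omega^j\sigma|\le C(t^2\tau)^{-j/2}\le Cm^{-j/2},\qquad1\le j\le4 .
\]
In the zone, $|S|\le C\ln m$, so $|x|=ct+O(\ln t)$. It follows that there $a,b=O(m^{-1})$, that $a_t,b_t,\nabla a,\nabla b,\Delta a,\Delta b=O(m^{-3/2})$, and that
\begin{equation}\label{S}
S_t=c+\kappa a+\tfrac c2b\pm Aq,\qquad\Delta S=a+O(m^{-3/2}),\qquad|\nabla S|^2=1+b+O(m^{-3/2}).
\end{equation}
The functions $Z$ and $s\Phi'$, with their first two derivatives, are $O(\Lambda^{1/2})$. In particular, the two correction terms in $W^\pm$ are $O(m^{-3/8})$ in the zone.

Let $\mathcal N[W]=W_t-D\Delta W-F(W)$. In the expansion of $\mathcal N[W^\pm]$, the leading terms cancel by \eqref{ode}. The coefficients of $a$ and $b$ are
\[
\kappa\Phi'-D\Phi'-\mathcal LZ\qquad\text{and}\qquad\tfrac c2\Phi'-D\Phi''+\tfrac12\mathcal L(s\Phi'),
\]
and both vanish by \eqref{corr}. Since $F$ is quadratic, we are left with
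\[
\pm\mathcal N[W^\pm]=q\big\{A\Phi'+cP'-DP''-F'(\widetilde W)P\big\}+O(m^{-3/2}\Lambda),\qquad\widetilde W=W^\pm\mp\tfrac q2P .
\]
For $|S|\ge L$ and large $\ell$, the value $\widetilde W$ is within $\delta_0$ of the corresponding limit of $\Phi$. There the expression in braces is at least $\beta P$, by \eqref{tail}. For $|S|\le L$ it is at least $1$ if $A$ is large, because $\phi'$ on $[0,L]$ and $\zeta'$ on $[-L,L]$ are bounded below. As $m^{-3/2}\le\ell^{-1/4}q$, we obtain $\pm\mathcal N[W^\pm]\ge0$ in the zone, the first inequality being understood for $S>0$.

Also $W_1^\pm>0$ for $0<S\le L$. On $\{S=0\}$ we have $V_n=S_t/|\nabla S|$, and \eqref{corr} and \eqref{S} give
\begin{align*}
\pm|\nabla S|\big(V_n-\gamma|\nabla W_1^\pm|\big)
&=\pm\Big(S_t-\big(c+\kappa a-\tfrac c2b\pm\gamma qP_1'(0)\big)|\nabla S|^2\Big)\\
&=\big(A-\gamma P_1'(0)\big)q+O(m^{-3/2}).
\end{align*}
This is positive for large $A$. We now fix $A$, and then fix $\ell$ so large that all the above holds and $\xi<\eps$.

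\textbf{Step 3. Truncation.} In the zone, define
\[
U^+=\begin{cases}\min\{W^+,K^+\},&S\ge L,\\W^+,&|S|\le L,\\(0,\min\{W_2^+,\delta\}),&S\le-L,\end{cases}\qquad
U^-=\begin{cases}\max\{W^-,K^-\},&S\ge L,\\W^-,&|S|\le L,\\(0,\max\{W_2^-,-\delta\}),&S\le-L.\end{cases}
\]
For large $\ell$, no truncation is active near $S=\pm L$, and all truncations are active near $q\Lambda(S)=3\delta$. So we may extend $U^\pm$ outside the zone by the constants $K^\pm$ and $(0,\pm\delta)$. These constants satisfy the required differential inequalities.

By Kato's inequality and cooperativity, $U^+$ is an upper solution and $U^-$ is a lower solution. To justify the use of cooperativity, note that $U_2^+\le1$. Also, wherever the first component of $U^-$ is truncated we have $q\Lambda\ge\delta/4$, and hence $W_2^-<1$.

\textbf{Step 4. Initial ordering.} At $t=T$ we have $t^2\tau=\ell^2$, so $|a|+b\le C\ell^{-2}$, whereas $q=\ell^{-5/4}$. Since $|Z_i|+|s\Phi_i'|\le CP_i$ for $i=1,2$, the correction terms are bounded by $\frac q2P$. With $\Pi=\min\{\frac q2P(S),\frac\delta2p\}$, we obtain at $t=T$
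\[
U^+\ge\Phi(S)+\Pi\quad\text{except where }U_2^+=1,\qquad U^-\le\Phi(S)-\Pi .
\]
Where $U_2^+=1$, the first inequality still holds in its first component, and $w\le U_2^+$ is automatic. The function $\Pi_2$ has a positive lower bound, and so does $\Pi_1$ on $\{S\ge\xi(T)/2\}$.

Let $\eta$ be small, depending on $\ell$. In case (ii) we have $S\ge\xi(T)/2$ in $\Omega(T)$, so $U\le U^+$ at $t=T$. In case (i) we get $U\ge U^-$ at $t=T$ in the same way; in the layer $0\le S\le\xi(T)/2$ we use that $\phi(S+\xi(T))-\phi(S)$ has a positive lower bound. The positivity sets are ordered as well. By Lemma \ref{comp}, the ordering persists for $t\ge T$.

\textbf{Step 5. Conclusion.} The inclusions follow at once, and so do the asymptotic inequalities where $S$ is bounded. It remains to consider points $(x_n,t_n)$ with $t_n\to\infty$ and $S\to\pm\infty$.

In case (i), if $S\to+\infty$, any limit of the translates $U(x_n+\cdot,t_n+\cdot)$ is an entire classical solution lying above $K^-$. It lies above $K$, because the solution of $U'=F(U)$ starting at $K^-$ increases to $K$. In case (ii), if $S\to-\infty$, any limit has $u=0$ and $w\le\delta$, and hence $w\le0$. The other two cases are covered by Lemma \ref{basic}(iii).
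\end{proof}

\begin{lem}\label{trap}
If spreading happens, there is $M>0$ such that $B_{R(t)-M}\subset\Omega(t)\subset B_{R(t)+M}$ for large $t$, and
\[
\Phi(R(t)-M-|x|)-o(1)\le U(x,t)\le\Phi(R(t)+M-|x|)+o(1)
\]
uniformly in $x$ as $t\to\infty$.
\end{lem}

\begin{proof}
We apply Proposition \ref{stab} with $f=0$ and $\eps=1$. First take $T=\ell^2$. By spreading and Lemma \ref{basic}(iii), $U(\cdot,t_1)\ge\Phi(R(T)-|x|)-\eta$ for large $t_1$. So (i) applies to a time translate of $U$.

Next fix $t_2$ such that $U(\cdot,t_2)\le K+\eta/2$ everywhere and $w(\cdot,t_2)\le\eta$ outside some ball. Since $\Omega(t_2)$ is bounded, $U(\cdot,t_2)$ satisfies the hypotheses of (ii) for large $T$. Finally, a fixed shift of time changes $R(t)$ by a bounded amount.
\end{proof}

Suppose that spreading happens. For large $t$ we can then define $f_t\in C(\Sp)$, with $|f_t|\le M+1$, by
\[
\zeta(f_t(\omega))=w(R(t)\omega,t).
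\]

\begin{lem}\label{phase}
As $t\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $\sup_x|U(x,t)-\Phi(R(t)+f_t(\omega)-|x|)|\to0$.
\item[(ii)] For every $C$, $\sup\{|f_t(\omega)-f_t(\omega')|:|\omega-\omega'|\le C/t\}\to0$.
\item[(iii)] For every $\eta>0$, eventually $\Omega(t)\subset\{|x|<R(t)+f_t(\omega)+\eta\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t_n\to\infty$, $\omega_n\to\nu$ and $f_{t_n}(\omega_n)\to\theta$. By Lemma \ref{trap} and uniform continuity, every subsequential limit of $U(R(t_n)\omega_n+x,t_n+t)$ belongs to $\mathcal E_M$, with $\chi$ taken as a weak-$*$ limit. Proposition \ref{liouville} and the definition of $f_t$ give
\begin{equation}\label{loc}
U(R(t_n)\omega_n+x,t_n+t)\to\Phi(ct-x\cdot\nu+\theta)\quad\text{locally uniformly.}
\end{equation}
This proves (ii), and it proves (i) where $|x|-R(t)$ is bounded. Elsewhere (i) follows from Lemma \ref{trap}.

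Suppose that (iii) fails at points $x_n=|x_n|\omega_n\in\Omega(t_n)$. Then $|x_n|-R(t_n)$ is bounded, and we may assume \eqref{loc}. Put $\rho=\eta/2$. By Lemma \ref{trap}, $u=0$ in $B_\rho(x_n)\times[0,t_n-C]$ for a fixed $C$. By \eqref{loc}, $u\to0$ uniformly in $B_\rho(x_n)\times[t_n-C,t_n]$. Hence $I\to0$ uniformly in $Q_\rho(x_n,t_n)$. Lemma \ref{sep} with $I_2=0$ gives $I(x_n,t_n)=0$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
We showed in Section 4 that spreading implies $(\mathbf A)$. So Lemma \ref{exist} provides a semi-wave, and the results of this section apply.

Given $\eps>0$, take $\ell,\eta$ from Proposition \ref{stab} for the bound $M+1$, and use $f=f_T$ in \eqref{sigma}. The heat kernel of $\Sp$ at time $\ell^2/T^2$ has second moment $O(\ell^2/T^2)$. Lemma \ref{phase}(ii) therefore gives $\|\sigma(\cdot,T)-f_T\|_\infty\to0$ as $T\to\infty$. By Lemma \ref{phase}(i) and (iii), both hypotheses of Proposition \ref{stab} hold for some large $T$. Evaluating its conclusions at $x=R(t)\omega$, we find
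\[
\limsup_{t\to\infty}\|f_t-\sigma(\cdot,\infty)\|_\infty\le\eps .
\]
Since $\eps$ is arbitrary, $f_t$ is uniformly Cauchy, and it converges to some $\sigma_\infty\in C(\Sp)$. Lemma \ref{phase} now gives Theorem \ref{T3}(ii) and the second inclusion in (i). The first inclusion follows from (ii), because $\phi(\eps)>0$.

Next assume only $(\mathbf A)$, and let $f\in C(\Sp)$ and $\eps>0$ be given. For large $T$ we have $\|\sigma(\cdot,\infty)-f\|_\infty\le\eps$. The initial value
\[
U_0=\Phi\big(\min\{S_0(\cdot,T),R(T)/2\}\big)
\]
satisfies \eqref{data} and, for large $T$, both hypotheses of Proposition \ref{stab}. So the corresponding solution spreads, and its phase satisfies $\|\sigma_\infty-cT-f\|_\infty\le2\eps$. This proves the existence of spreading solutions and the density statement.

Finally, the whole argument applies to any solution of \eqref{SW}. Apply it to two of them, with the same spreading solution of \eqref{P}. Part (i) of Theorem \ref{T3} shows that the two functions $g$ differ by $o(1)$, so the speeds agree. Part (ii) then shows that the profiles agree.
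\end{proof}

\section{Proof of Proposition \ref{liouville}}

The set $\mathcal E_M$ is compact for locally uniform convergence of $U$ and weak-$*$ convergence of $\chi$. It is invariant under the translations of $(x,t)$ that preserve $s$. Put $U^\theta(x,t)=U(x-\theta\nu,t)$, so that $\Phi(s)^\theta=\Phi(s+\theta)$.

Let $U\in\mathcal E_M$. If $u(x,t_1)>0$, then $\chi=1$ near $x$ at all later times. There $u$ solves the classical equation, so it stays positive. Thus $I=\int_{-\infty}^tu\,dt'$ satisfies $\{I>0\}=\{u>0\}$. As in Lemma \ref{basic}, $\chi=\one_{\{u>0\}}$ a.e., and \eqref{obst} holds in all of $\R^N\times\R$.

\begin{lem}\label{thin}
For every bounded open $Q\subset\R^N\times\R$,
\[
\lim_{\eps\to0}\ \sup_{U\in\mathcal E_M}\big|Q\cap\{0<u\le\eps\}\big|=0 .
\]
\end{lem}

\begin{proof}
Let $\eps_n\to0$ and $U_n\to U$ in $\mathcal E_M$. Then
$|Q\cap\{u_n>0\}|=\int_Q\chi_n\to\int_Q\chi=|Q\cap\{u>0\}|$.
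By Fatou's lemma, $\liminf|Q\cap\{u_n>\eps_n\}|\ge|Q\cap\{u>0\}|$. Subtracting gives the claim.
\end{proof}

The next lemma replaces Hopf's lemma at the free boundary. It uses the coupling to turn a gap between the smooth components into a gap between the free boundaries.

\begin{lem}\label{slide}
Let $U_1\le U_2$ belong to $\mathcal E_M$, and suppose that $\inf_{|s|\le l}(w_2-w_1)>0$ for every $l$. Then $U_1\le U_2^{-\theta}$ for all small $\theta>0$.
\end{lem}

\begin{proof}
Use \eqref{tail} with $\mu=\lambda$. Fix $l\ge\max\{L_0,M+3\}$ so large that, for $|s|\ge l$, all members of $\mathcal E_{M+1}$ are within $\delta_0$ of the corresponding limit of $\Phi$. Put $\eta_0=\inf_{|s|\le l+1}(w_2-w_1)$.

\textbf{Step 1.} We show that $u_2\ge(1+\eta)u_1$ in $\{s\le l\}$ for some $\eta\in(0,1]$. In $\{u_1>0,\ s<l+1\}$ both equations hold classically, and $z=u_2-u_1\ge0$ satisfies
\[
z_t-\Delta z+Cz\ge k\eta_0u_1
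\]
with some $C\ge1$. On the slab $|s-l|<1$ we have $u_1\ge\phi(1)$. Comparison with a small multiple of $1-(s-l)^2$ gives a positive lower bound for $z$ on $\{s=l\}$. Also $(\partial_t-\Delta+C)u_1\le(C+1)u_1$.

So for small $\eta$, the function $(\eta u_1-z)^+$ on $\{s\le l\}$, extended by zero, is a bounded entire subsolution for $\partial_t-\Delta+C$. It therefore vanishes.

Write $\hat U=U_2^{-\theta}$. For small $\theta\in(0,1)$ we now have
\begin{equation}\label{gap}
w_1\le\hat w\ \text{ in }\{|s|\le l\},\qquad(1+\eta)u_1\le\hat u+\varpi(\theta)\ \text{ in }\{s\le l\}.
\end{equation}

\textbf{Step 2.} We show that $\{u_1>0\}\subset\{\hat u>0\}$ for small $\theta$. Let $\hat u(x_0,t_0)=0$. Then $s\le M+1$ at this point, and $\hat u(x_0,t)=0$ for $t\le t_0$. In $Q_\rho(x_0,t_0)$ with $\rho\le1$, the integrals defining $I_1$ and $\hat I$ extend over time intervals of bounded length. Hence, in this cylinder,
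\[
\hat I\le C\varpi(\rho),\qquad(1+\eta)I_1\le\hat I+C\varpi(\theta),
\]
with $C$ independent of the point. Choose first $\rho$ and then $\theta$ small. Lemma \ref{sep} gives $I_1(x_0,t_0)=0$, that is, $u_1(x_0,t_0)=0$.

\textbf{Step 3.} We show that $u_1\le\hat u$ in $\{s\le l\}$. Let $J=(u_1-\hat u)^+$ in this set, and $J=0$ for $s>l$. By \eqref{gap}, for small $\theta$,
\[
\{J>0\}\subset\{0<u_1\le\varpi(\theta)/\eta\}\cap\{|s|\le M+1\}.
\]
In particular $J$ is continuous. On $\{J>0\}$ both equations hold classically by Step 2, and $w_1\le\hat w$. So $J_t-\Delta J\le CJ$ in $\R^N\times\R$. The local maximum principle gives
\[
J(x,t)\le C\int_{Q_1(x,t)}J\le C\,\big|Q_1(x,t)\cap\{J>0\}\big|\,\sup J .
\]
By Lemma \ref{thin} and translation invariance, the right side is at most $\frac12\sup J$ for small $\theta$, uniformly in $(x,t)$. Hence $J\equiv0$.

\textbf{Step 4.} We now know that $U_1\le\hat U$ for $|s|\le l$. In $\{s>l\}$ the difference $W=U_1-\hat U$ solves the cooperative system
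\[
W_t=D\Delta W+F'\big(\tfrac12(U_1+\hat U)\big)W .
\]
By \eqref{tail}, $W\le Ce^{-\beta(t-t_0)}\Lambda(s)p$ for $t\ge t_0$, with $C$ independent of $t_0$. Letting $t_0\to-\infty$ gives $W\le0$. In $\{s<-l\}$ the first components vanish, and the same argument applies to the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liouville}]
Let $c\tau=y\cdot\nu$ and $\tilde U=U(\cdot+y,\cdot+\tau)\in\mathcal E_M$. Let $\theta_*\in[0,2M]$ be the least $\theta\ge0$ with $U\le\tilde U^\theta$, and suppose that $\theta_*>0$. By Lemma \ref{slide}, applied in $\mathcal E_{3M}$, the difference $\tilde w^{\theta_*}-w$ tends to zero along a sequence on which $s$ is bounded.

Translate and pass to the limit. With $\mathbf y=(y-\theta_*\nu,\tau)$, we obtain $U_\infty\in\mathcal E_M$ such that $U_\infty\le U_\infty(\cdot+\mathbf y)$, with equality of the second components at some point $\mathbf x_0=(x_0,t_0)$. The strong maximum principle for the second equation gives $w_\infty=w_\infty(\cdot+\mathbf y)$ for $t\le t_0$. Hence $w_\infty(\mathbf x_0+j\mathbf y)=w_\infty(\mathbf x_0)$ for all integers $j\ge0$ if $\tau\le0$, and for all integers $j\le0$ if $\tau>0$.

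Each step $\mathbf y$ increases $s$ by $\theta_*$. Letting $|j|\to\infty$, we find $w_\infty(\mathbf x_0)\in\{0,K_2\}$. This contradicts $0<\zeta(s-M)\le w_\infty\le\zeta(s+M)<K_2$. So $\theta_*=0$. Since $(y,\tau)$ may be replaced by its negative, $U$ depends only on $s$.

Finally, let $\theta\in[-M,M]$ be the least number such that $U\le\Phi(s+\theta)$. By Lemma \ref{slide}, $w=\zeta(s+\theta)$ at some finite $s$. The strong maximum principle gives $w\equiv\zeta(s+\theta)$. Since $\zeta<1$, the second equation then gives $u\equiv\phi(s+\theta)$.
\end{proof}

\end{document}
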